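\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainquestion}[maintheorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
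\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{The homogeneous spaces of connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected Hopf algebra of finite Gelfand--Kirillov dimension $n$ over a field of characteristic zero. We classify the $H$-comodule algebras whose only coinvariants are the scalars. They correspond bijectively to the orbits of an $n$-dimensional unipotent group on the Lagrangian subalgebras of a quadratic Lie algebra of dimension $2n$. Thus Drinfeld's classification of Poisson homogeneous spaces holds for $H$ itself, with no deformation parameter and no obstruction. As consequences, we determine the Galois objects and the cocycle deformations of $H$, and we decide when two such Hopf algebras have equivalent tensor categories of comodules. The main tools are Drinfeld associators, centralizers in a completed double, and local cohomology.
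\end{abstract}

\maketitle

\section*{Introduction}

The base field $k$ is an arbitrary field of characteristic zero. Modules and comodules are left ones, and $\otimes$ means $\otimes_k$.

A Hopf algebra is \emph{connected} if its coradical is $k$. Those of finite Gelfand--Kirillov dimension (GK dimension, for short) include the enveloping algebras of finite-dimensional Lie algebras, the coordinate rings of unipotent groups, and many examples that are neither commutative nor cocommutative \cite{Zh,WZZ}. Much of their structure theory concerns subobjects. Li and Zhou \cite{LZ}, extending \cite{ZSL}, showed that a connected graded Hopf algebra of finite GK dimension is an iterated Hopf Ore extension of each graded Hopf subalgebra. Without a grading this fails \cite{HW}. There are also too few Hopf subalgebras to play the role of subgroups, and one is led to coideal subalgebras, which are studied in \cite{BG,Zhou,YZ}.

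The aim of this paper is to find all the homogeneous spaces of such a Hopf algebra $H$. By a \emph{homogeneous space} of $H$ we mean an $H$-comodule algebra $B$ whose subalgebra of coinvariants is $k$. Coideal subalgebras are the homogeneous spaces that have a character. Galois objects, which encode the Hopf $2$-cocycles on $H$, are the homogeneous spaces of maximal GK dimension. A general one is of neither kind. For instance, every primitive factor of the enveloping algebra of a complex nilpotent Lie algebra is a homogeneous space of the coordinate ring of the corresponding group.

To $H$ one attaches a Lie bialgebra $\fg$ of dimension $\gkdim H$, by a form of the dequantization of Etingof and Kazhdan \cite{EK2,EG2}. The construction uses a Drinfeld associator, which we fix once and for all. The dual Lie algebra $\fn=\fg^*$ is nilpotent, and the double $\fd=\fg\oplus\fn$ has a nondegenerate invariant symmetric form. A subalgebra $\fl\subseteq\fd$ is \emph{Lagrangian} if $\fl=\fl^\perp$. The group $N=\exp\fn$ acts on the set of these subalgebras. Our main result is the following.

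\begin{maintheorem}[Theorem \ref{classification}]\label{thmA}
Let $H$ be a connected Hopf algebra of GK dimension $n<\infty$. To each Lagrangian subalgebra $\fl\subseteq\fd$ one can associate a homogeneous space $B_\fl$ of $H$ in such a way that
\begin{enumerate}
\item every homogeneous space of $H$ is isomorphic to some $B_\fl$;
\item $B_\fl\cong B_{\fl'}$ as comodule algebras if and only if $\fl$ and $\fl'$ are conjugate under $N$;
\item $\gkdim B_\fl=n-\dim(\fl\cap\fn)$;
\item $B_\fl$ is a Galois object if and only if $\fl\cap\fn=0$.
\end{enumerate}
\end{maintheorem}

Drinfeld \cite{Dr2} proved that the same orbits classify the Poisson homogeneous spaces of the Poisson group $N$. Theorem \ref{thmA} therefore attaches a quantization to each of them, and shows that nothing else occurs. This does not follow from the functoriality of the quantization of Lie bialgebras. Etingof and Kazhdan \cite{EK0} quantized the split homogeneous spaces, in which the stabilizer is a Poisson subgroup, and Enriquez and Halbout \cite{EH} quantized twists, which is the case of a trivial stabilizer. For a general stabilizer one has to deform an ideal together with an algebra, and problems of this kind can be obstructed \cite{Wi}.

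Two known classifications of Galois objects are special cases of Theorem \ref{thmA}: that of Sridharan \cite{Sr} for enveloping algebras and that of Etingof and Gelaki \cite{EG1} for unipotent groups. The closest earlier work known to us is \cite{EG2}. There connected Hopf algebras are classified up to isomorphism by Poisson groups, and fiber functors are classified on unipotent tensor categories that are braided. For module categories over ordinary group schemes, see \cite{Ge}. Our second result requires no braiding.

\begin{maintheorem}[Theorem \ref{Morita}]\label{thmB}
Let $H$ and $H'$ be connected Hopf algebras of finite GK dimension. The following are equivalent:
\begin{enumerate}
\item $H$ and $H'$ have equivalent tensor categories of comodules;
\item $H'$ is a $2$-cocycle deformation of $H$;
\item there is an isometric isomorphism of Lie algebras $\fd'\to\fd$ that carries $\fn'$ onto $\fn$.
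\end{enumerate}
\end{maintheorem}

Theorem \ref{thmA} lists the coideal subalgebras of $H$ up to isomorphism of comodule algebras, but we have not been able to single them out within the list. The Poisson case suggests the answer.

\begin{mainquestion}
Is $B_\fl$ isomorphic to a coideal subalgebra of $H$ exactly when some conjugate $\fl'$ of $\fl$ satisfies $\fl'=(\fl'\cap\fg)\oplus(\fl'\cap\fn)$?
\end{mainquestion}

We outline the proof of Theorem \ref{thmA}. First we identify a completion of the Drinfeld double of $H$ with a completion $\hU$ of $U(\fd)$, so that braided commutative algebras over the former correspond to certain commutative algebras over the latter (Theorem \ref{double}). This step follows ideas of \cite{Dr1,EK2,Se,PS}. The filtration is chosen so that $\fg$ has positive degree and $\fn$ has negative degree. To a homogeneous space $B$ we then attach a braided commutative algebra $E(B)$, a completed version of Davydov's full centre \cite{Da}. Its commutative counterpart turns out to be an algebra of functions on the formal quotient of $\fd$ by a Lagrangian subalgebra (Lemmas \ref{classical} and \ref{centre}). One recovers $B$ from $E(B)$ by killing the elements of negative degree. The decisive point is that the same procedure gives a nonzero algebra for every Lagrangian subalgebra. We prove this with a local cohomology module that has no elements of negative degree (Lemma \ref{nonzero}).

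Section \ref{sec-pre} collects the facts we need on connected Hopf algebras and braided categories. Section \ref{sec-double} constructs the Lie bialgebra $\fg$ and the completed double. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec-app}.

\section{Preliminaries}\label{sec-pre}

Filtrations are ascending, indexed by $\mathbb Z$, exhaustive and separated. We write $\deg x$ for the degree of an element and $X_{<0}$ for the elements of negative degree. A filtered space is \emph{complete} if every series whose terms have degrees tending to $-\infty$ converges. This is automatic when the degrees are bounded below. The completed tensor product is denoted by $\hot$. A linear map is \emph{bounded} if it raises degrees by at most a constant, and \emph{filtered} if it does not raise them. We write $f\equiv g$ if $f$ and $g$ are filtered and $\gr f=\gr g$. A filtered map $f$ of complete spaces has a filtered inverse whenever $\gr f$ is bijective.

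\begin{lemma}\label{regular}
Let $E$ be a complete commutative filtered algebra. If the leading terms $\bar y_1,\dots,\bar y_r$ of $y_1,\dots,y_r\in E$ form a regular sequence in $\gr E$, then $E/(y_1,\dots,y_r)$ is complete, with associated graded algebra $\gr E/(\bar y_1,\dots,\bar y_r)$.
\end{lemma}

\begin{proof}
Since $\bar y_1$ is not a zero divisor, $\deg(xy_1)=\deg x+\deg y_1$ for all $x$. Hence $Ey_1$ is closed and $\gr(Ey_1)=(\gr E)\bar y_1$. Now use induction on $r$.
\end{proof}

From now on $H$ is a connected Hopf algebra of GK dimension $n<\infty$, with coradical filtration $\{H_{(m)}\}$ and augmentation ideal $H^+$. For a comodule $X$ with coaction $\rho(x)=x_{-1}\otimes x_0$, put $X_{(m)}=\rho^{-1}(H_{(m)}\otimes X)$. Then $\Gamma(X):=X_{(0)}$ is the space of coinvariants.

\begin{proposition}\label{facts}\hfill
\begin{enumerate}
\item[(H1)] \textup{(\cite{Zh})} The antipode $S$ is bijective, and $\gr H$ is a graded Hopf algebra which is a commutative polynomial algebra in $n$ homogeneous variables.
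\item[(H2)] \textup{(\cite[Chapter 5]{Mo})} The coaction of a comodule $X$ is filtered, and it induces an injection $\gr X\to\gr H\otimes\Gamma(X)$.
\item[(H3)] For a homogeneous space $B$, this injection makes $\gr B$ the coordinate ring of a quotient of the unipotent group $\Spec\gr H$ by a closed subgroup. It is generated by part of a system of homogeneous variables of $\gr H$.
\item[(H4)] A homogeneous space $B$ is a Galois object if and only if $\gr B=\gr H$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (H3), $\gr B$ is a graded coideal subalgebra of $\gr H$, and coideal subalgebras of the coordinate ring of a unipotent group are the coordinate rings of its quotients; see \cite{BG}. The quotient map is smooth, so the indecomposables of $\gr B$ inject into those of $\gr H$.

For (H4), choose a linear form $e$ on $B$ with $e(1)=1$. The unital comodule map $(\id\otimes e)\rho\colon B\to H$ induces the inclusion $\gr B\subseteq\gr H$. If it is bijective, its inverse is convolution invertible because $H$ is connected. Then $B$ is cleft, hence Galois \cite[Chapter 8]{Mo}. Conversely, a Galois object is an injective comodule with socle $k$, so it is isomorphic to $H$ as a comodule.
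\end{proof}

Let $\cY$ be the category of Yetter--Drinfeld modules over $H$. Its compatibility condition and its braiding are
\[
\rho(hx)=h_1x_{-1}S(h_3)\otimes h_2x_0,\qquad c(x\otimes y)=x_{-1}y\otimes x_0 .
\]
Two of its objects have underlying space $H$. The object $M$ has the regular action and the coaction $h\mapsto h_1S(h_3)\otimes h_2$. The object $O$ has the adjoint action and the coaction $\Delta$. The product of $H$ makes $O$ a braided commutative algebra in $\cY$.

\begin{lemma}\label{unipotent}
If $X\in\cY$, then $(H_{(l)}\cap H^+)X_{(m)}\subseteq X_{(l+m-1)}$. Consequently $c\equiv\tau$, where $\tau$ is the flip.
\end{lemma}

\begin{proof}
Let $h\in H_{(l)}\cap H^+$ and $x\in X_{(m)}$. Modulo $H_{(l+m-1)}\otimes X$, the element $\rho(hx)$ equals $h_1x_{-1}S(h_2)\otimes x_0$. As $\gr H$ is commutative, this is congruent to $\eps(h)\rho(x)=0$. The second assertion follows from the first and (H2).
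\end{proof}

Let $\widehat{kP}_r$ be the completion of the group algebra of the pure braid group on $r$ strands at its augmentation ideal. By Lemma \ref{unipotent}, that ideal lowers the filtration of any $r$-fold tensor product in $\cY$, so $\widehat{kP}_r$ acts there. In the next two statements $\cC$ is either $\cY$ or a braided category of complete filtered modules in which $c\equiv\tau$.

\begin{proposition}[{\cite[\S\S4--5]{Dr1}, \cite{BN}}]\label{Drinfeld}
Put $t=\log c^2$ and $\sigma=ce^{-t/2}$. The chosen associator determines an element of $\widehat{kP}_3$ of augmentation one with the following properties.
\begin{enumerate}
\item Taken as associativity constraint, together with $\sigma$, it makes $\cC$ a symmetric monoidal category $\cC^s$ with the same tensor product and the same unit.
\item In $\cC^s$, the natural endomorphism $t$ commutes with $\sigma$ and satisfies $t_{X\otimes Y,Z}=t_{13}+t_{23}$. Each $t_{ij}$ is given by an element of $\widehat{kP}_r$ of augmentation zero.
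\item Each braid acts as the corresponding permutation in $\cC^s$, composed with a universal power series in the $t_{ij}$ with constant term one.
\end{enumerate}
\end{proposition}

The following consequence underlies \cite{EK2,Se}.

\begin{lemma}\label{commutative}
A unital product $m\colon E\otimes E\to E$ is associative and braided commutative in $\cC$ if and only if it is associative and commutative in $\cC^s$ and $mt=0$.
\end{lemma}

\begin{proof}
Put $m_3=m(m\otimes\id)$. Under the first condition, $m$ and $m_3$ are invariant under all braids. So $\widehat{kP}_2$ and $\widehat{kP}_3$ act on them through the augmentation, which gives the second condition. Under the second condition, $m_3t_{ij}=0$ for all $i\neq j$, and the first condition follows from Proposition \ref{Drinfeld}~(3), applied also to the associativity constraint of $\cC$.
\end{proof}

\section{The completed double of a connected Hopf algebra}\label{sec-double}

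Let $\fg$ be a finite-dimensional Lie bialgebra with cobracket $\delta(u)=u_{[1]}\otimes u_{[2]}$, and let $\fn=\fg^*$. Our convention for the double $\fd=\fg\oplus\fn$ is
\begin{equation}\label{bracket}
[\xi,\eta]=(\eta\otimes\xi)\delta,\qquad [\xi,u]=\xi(u_{[1]})u_{[2]}+\xi([u,-])\qquad(u\in\fg,\ \xi,\eta\in\fn).
\end{equation}
The pairing of $\fg$ with $\fn$ is an invariant form on $\fd$. Its Casimir tensor is $\Omega=\sum_i(u_i\otimes\xi_i+\xi_i\otimes u_i)$, where $\{u_i\}$ and $\{\xi_i\}$ are dual bases.

Let $R=H^*$, acting on comodules by $rx=r(x_{-1})x_0$, with the product that makes this a left action. We give $r$ degree at most $-2m$ if $r(H_{(m-1)})=0$. Then $R$ is a complete filtered bialgebra. A comodule $X$ is a filtered $R$-module when $X_{(m)}$ is placed in degree $2m$.

The goal of this section is the following result.

\begin{theorem}\label{double}
There are a Lie bialgebra $\fg$ with a basis $u_1,\dots,u_n$ and positive integers $\nu_i$ such that
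\[
\deg u_i=2\nu_i-1,\qquad \deg\xi_i=-2\nu_i
\]
defines a Lie algebra filtration of $\fd$. One has $\bar\fd:=\gr\fd=\bar\fn\ltimes\bar\fg$, where $\bar\fg$ is abelian and $\bar\fn$ is the Lie algebra of $\Spec\gr H$. Let $\hU$ be the completion of $U(\fd)$, with its usual coproduct $\Delta_0$. There are an element $J\in1+(\hU\hot\hU)_{<0}$ and algebra embeddings of $H$ and $R$ into $\hU$ with the following properties.
\begin{enumerate}
\item Let $z_1,\dots,z_n\in H^+$ lift a system of homogeneous variables of $\gr H$, of degrees $\nu_1,\dots,\nu_n$. Then $z_i$ has degree $2\nu_i-1$ in $\hU$, and its leading term is the corresponding element of $\bar\fg=\bar\fn^*$. The embedding of $R$ is filtered and identifies $\gr R$ with $U(\bar\fn)$. In particular, multiplication $R\hot H\to\hU$ is a filtered isomorphism, where $H$ has the filtration induced from $\hU$.
\item The coproduct $\Delta_J=J\Delta_0J^{-1}$ and the element $\cR=J_{21}e^{\Omega/2}J^{-1}$ make $\hU$ a complete quasitriangular bialgebra containing $H$ and $R$ as subbialgebras. Moreover $\cR=\sum_\alpha h^\alpha\otimes h_\alpha$, where the $h_\alpha$ are the ordered monomials in the $z_i$ and the $h^\alpha\in R$ are the dual functionals.
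\item Let $m$ be a filtered unital product on a complete filtered $\hU$-module $E$. Then $(E,m)$ is a commutative $\Delta_0$-module algebra with $m\Omega=0$ if and only if $(E,mJ^{-1})$ is a braided commutative $\Delta_J$-module algebra.
\item The Hopf algebra $H$ is determined up to isomorphism by the Lie bialgebra $\fg$.
\end{enumerate}
\end{theorem}

We prove it after two lemmas, in which all filtrations are the coradical ones and their tensor products.

For $X\in\cY$, put $F(X)=\Gamma(O\otimes X)$. We identify $X$ with $F(X)$ by the map $\iota(x)=S(x_{-1})\otimes x_0$, whose inverse is $\eps\otimes\id$. On tensors of coinvariants, $t$ vanishes and the constraints of $\cY^s$ are the usual ones. So $\Gamma$ is a lax symmetric monoidal functor on $\cY^s$. Since $O$ is a commutative algebra in $\cY^s$ by Lemma \ref{commutative}, the same is true of $F$. Let
\[
J_{X,Y}\colon F(X)\otimes F(Y)\to F(X\otimes Y)
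\]
be its structure map. Then $\cO:=F(O)$ is a commutative algebra with underlying space $H$. The product of $O$ induces a character $\cO\to\Gamma(O)=k$, which is $\eps$.

\begin{lemma}\label{fiber}
\begin{enumerate}
\item $J_{X,Y}\equiv\id$. In particular $F$ is a symmetric monoidal functor on $\cY^s$.
\item $\cO$ is a connected Hopf algebra with counit $\eps$ and $\gr\cO=\gr H$. Every $X\in\cY$ has a natural $\cO$-coaction $\rho^\flat(x)=x_{\langle-1\rangle}\otimes x_{\langle0\rangle}$ with $\rho^\flat\equiv\rho$, for which $J_{X,Y}$ is colinear and the coinvariants are $\Gamma(X)$.
\item The map $j=J_{O,X}^{-1}\iota\colon X\to\cO\otimes X$ is given by $j(x)=S^\flat(x_{\langle-1\rangle})\otimes x_{\langle0\rangle}$, where $S^\flat$ is the antipode of $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta\colon O\otimes X\otimes O\otimes Y\to O\otimes X\otimes Y$ apply $c$ to the middle factors and then multiply. Directly from the definitions,
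\begin{equation}\label{theta}
\theta(\iota x\otimes\iota y)=S(y_{-1})S(x_{-1})\otimes x_0\otimes y_0=\iota(x\otimes y).
\end{equation}
The map $J_{X,Y}$ is induced by the analogue $\theta^s$ of $\theta$ in $\cY^s$, and $\theta^s\equiv\theta$.

(2) Put $F_1(X)=\Gamma(O\otimes O\otimes X)$, identified with $H\otimes X$ by applying $\eps$ to the first factor. Working in $\cY^s$, let $\beta\colon\cO\otimes F(X)\to F_1(X)$ multiply the two middle copies of $O$, and let $d\colon F(X)\to F_1(X)$ insert the unit in the middle. Then $d(x)=1\otimes x$, and $\beta$ has the same associated graded map as $a\otimes x\mapsto aS(x_{-1})\otimes x_0$. So $\beta$ is bijective, and $\rho^\flat:=\beta^{-1}d\equiv\rho$. Taking $X=O$ gives a coproduct $\Delta^\flat$ on $\cO$.

In the same way $\cO\otimes\cO\otimes F(X)\cong\Gamma(O^{\otimes3}\otimes X)$. Under this isomorphism both $(\Delta^\flat\otimes\id)\rho^\flat$ and $(\id\otimes\rho^\flat)\rho^\flat$ become the insertion of two units, so they agree. The map $\mu\colon F_1(X)\to F(X)$ that multiplies the two copies of $O$ satisfies $\mu\beta=\eps\otimes\id$ and $\mu d=\id$. This gives the counit axiom. The other counit axiom for $\cO$ follows by multiplying the last two factors.

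Both $\beta$ and $d$ are monoidal natural transformations, because they come from homomorphisms of commutative algebras in $\cY^s$. Hence $J_{X,Y}$ is colinear and $\cO$ is a bialgebra. It has $\gr\cO=\gr H$, so it is a connected Hopf algebra. The statement on coinvariants follows from $\rho^\flat\equiv\rho$ and (H2).

(3) By (2), $j(x)$ is a coinvariant of $\cO\otimes X$. Such an element is determined by its image under $\eps\otimes\id$. Commutativity of $O$ gives $\mu J_{O,X}=\eps\otimes\id$, and therefore $(\eps\otimes\id)j(x)=\mu(1\otimes\iota x)=x$.
\end{proof}

Using $J$, we transport every morphism $f$ between tensor products in $\cY^s$ to a linear map $f^\flat$ between ordinary tensor products. The constraints of $\cY^s$ become the usual ones, and the product $m$ of $O$ becomes the product $m^\flat$ of $\cO$.

Put $\fg=\cO^+/(\cO^+)^2$, and let $p\colon\cO\to\fg$ be the projection with $p(1)=0$. Then $\fg$ is a Lie coalgebra with $\delta p=(p\otimes p)(\Delta^\flat-\tau\Delta^\flat)$. The Lie algebra $\fn=\fg^*$ acts on each $X\in\cY$ by $\xi x=\xi(px_{\langle-1\rangle})x_{\langle0\rangle}$.

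\begin{lemma}\label{Lie}
There is a bracket that makes $\fg$ a Lie bialgebra, and the action of $\fn$ on each $X\in\cY$ extends naturally to $\fd$. The maps $J_{X,Y}$ are $\fd$-linear, $t^\flat=\Omega$, and $\eps(\fg\cO)=0$.
\end{lemma}

\begin{proof}
For $a\in\cO$ and $x\in X$, consider $(\eps\otimes\id)t^\flat(a\otimes x)$. By Proposition \ref{Drinfeld}~(2) and the naturality of $t$, this is an $\eps$-derivation in $a$. It therefore depends only on $u=p(a)$, and we denote it by $ux$. For the same reasons, $u$ is natural in $X$ and acts on tensor products by the Leibniz rule. Since $m^\flat t^\flat=0$, we have $\eps(u\cO)=0$. Thus $u$ is a derivation of $\cO$ with values in $\cO^+$, and we may define $[u,p(b)]=p(ub)$.

The coinvariant $\iota x\otimes\iota y$ is killed by $t_{O\otimes X,O\otimes Y}$. Hence
\[
(t^\flat_{13}+t^\flat_{14}+t^\flat_{23}+t^\flat_{24})(jx\otimes jy)=0 .
\]
Apply $\eps$ to the first and third factors. The term with $t^\flat_{13}$ disappears. Since $pS^\flat=-p$, Lemma \ref{fiber}~(3) gives
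\[
t^\flat(x\otimes y)=x_{\langle0\rangle}\otimes p(x_{\langle-1\rangle})y+p(y_{\langle-1\rangle})x\otimes y_{\langle0\rangle}=\Omega(x\otimes y).
\]
For $a,b\in\cO^+$, the equation $pm^\flat\Omega(a\otimes b)=0$ now reads $[pa,pb]+[pb,pa]=0$.

As $t_{O,X}$ is a morphism, $\Omega$ commutes on $\cO\otimes X$ with every $u\in\fg$ and every $\xi\in\fn$. Applying $\eps\otimes\id$ to these two statements, we obtain for $v\in\fg$
\begin{equation}\label{relations}
u(vx)-v(ux)=[u,v]x,\qquad \xi(vx)-v(\xi x)=\xi(v_{[1]})v_{[2]}x+\xi([v,-])x .
\end{equation}
Take $X=O$ and $x=b$, and apply $p$. The first equation becomes the Jacobi identity. With $D=(p\otimes p)\Delta^\flat$, the second becomes $D(vb)=v\cdot D(b)+v_{[1]}\otimes[v_{[2]},pb]$, whose antisymmetrization is the cocycle condition for $\delta$. So $\fg$ is a Lie bialgebra, and \eqref{relations} says that $X$ is a module over the double \eqref{bracket}.
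\end{proof}

We call $\fg$ \emph{the Lie bialgebra of $H$}. Its construction uses only the category $\cY^s$, the endomorphism $t$, the functor $\Gamma$ and the algebra $O$.

\begin{proof}[Proof of Theorem \ref{double}]
Choose $z_i$ and $\nu_i$ as in (1). Since $\gr\cO=\gr H$, the $z_i$ are polynomial generators of $\cO$. So the $u_i=p(z_i)$ form a basis of $\fg$, and $\fg_{(m)}:=p(H_{(m)})$ is spanned by those with $\nu_i\le m$. As $\Delta^\flat$ is filtered and $t^\flat$ lowers the coradical filtration,
\[
\delta(\fg_{(m)})\subseteq\sum_i\fg_{(i)}\otimes\fg_{(m-i)},\qquad \fg_{(l)}X_{(m)}\subseteq X_{(l+m-1)},\qquad[\fg_{(l)},\fg_{(m)}]\subseteq\fg_{(l+m-1)} .
\]
By \eqref{bracket}, the stated degrees define a Lie algebra filtration, and the terms involving the bracket of $\fg$ vanish in $\bar\fd$. Each $X\in\cY$, with $X_{(m)}$ in degree $2m$, is a filtered $\hU$-module. Note that $\Omega$ has degree $-1$. We identify the closure of $U(\fn)$ in $\hU$ with $\cO^*$, acting through $\rho^\flat$. Its elements of degree at most $-2m$ are those that kill $H_{(m-1)}$.

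\emph{The element $J$.} By \eqref{theta} and Lemma \ref{fiber}~(3),
\[
J_{X,Y}^{-1}(x\otimes y)=(\eps\otimes\id\otimes\id)\,\theta^\flat(jx\otimes jy).
\]
By Proposition \ref{Drinfeld}~(3), $\theta^\flat=(m^\flat\otimes\id\otimes\id)\tau_{23}\Psi$, where $\Psi$ is a universal series in the $\Omega_{ij}$ with constant term one. For $w\in U(\fd)$, let $w^\dagger\in\cO^*$ be the functional $a\mapsto\eps(wS^\flat a)$. Then $\deg w^\dagger\le\deg w$, and a term $w_1\otimes w_2\otimes w_3\otimes w_4$ of $\Psi$ contributes the operator $w_2w_1^\dagger\otimes w_4w_3^\dagger$. The terms of order $r$ in the $\Omega_{ij}$ have degree at most $-r$. Hence $J_{X,Y}$ is the action of an element $J\in1+(\hU\hot\hU)_{<0}$ that depends only on $\fg$.

\emph{The elements of $H$ and $R$.} For $h\in O$ and $x\in X$ one has $hx=(\eps\otimes\id)c^2(h\otimes x)$, and $c^2$ acts as $Je^\Omega J^{-1}$. So $h$ acts on every $X$ as
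\begin{equation}\label{hat}
\hat h=(\lambda_h\otimes\id)(Je^\Omega J^{-1})\in\hU,\qquad\text{where }\lambda_h(w)=\eps(wh).
\end{equation}
If $h\in H_{(m)}$, then $\lambda_h$ vanishes in degrees less than $-2m$. Moreover $Je^\Omega J^{-1}-1-\Omega$ has degree at most $-2$. Therefore $\hat h-\eps(h)-p(h)$ has degree at most $2m-2$.

Next let $r\in R$ kill $H_{(m-1)}$. We have $rx=(rS^{-1}\otimes\id)\iota(x)=(rS^{-1}\otimes\id)J(jx)$. A term $w\otimes w'$ of $J$ contributes $w'r_w$, where $r_w\in\cO^*$ is the functional $a\mapsto rS^{-1}(wS^\flat a)$. This functional has degree at most $\deg w-2m$. So $r$ acts as an element $\hat r\in\hU$ of degree at most $-2m$. Since $S^\flat\equiv S$, the component of $\hat r$ in degree $-2m$ is that of $r$, viewed in $\cO^*$.

\emph{Faithfulness.} The element $1\in M$ is killed by $\fn$, so $\hU$ acts on it through the quotient $U(\fg)$ of $\hU$ by the closure of $\hU\fn$. The image of $\hat z_1^{\alpha_1}\cdots\hat z_n^{\alpha_n}$ in this quotient is $u^\alpha:=u_1^{\alpha_1}\cdots u_n^{\alpha_n}$ plus terms of lower degree. These images form a basis of $U(\fg)$, and they send $1$ to a basis of $M$. Hence $M$ is a free $U(\fg)$-module on $1$, and $M\otimes\cO$ is a free $U(\fg)$-module on $1\otimes\cO$. Any $w\in\hU$ can be written as $\sum u^\alpha r_\alpha$ with $r_\alpha\in\cO^*$, and then $w(1\otimes a)=\sum u^\alpha(1\otimes r_\alpha a)$. So $\hU$ acts faithfully on $M\otimes\cO$. Likewise $\hU^{\hot r}$ acts faithfully on $(M\otimes\cO)^{\otimes r}$.

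It follows that $h\mapsto\hat h$ and $r\mapsto\hat r$ are algebra homomorphisms. The leading terms found above and the PBW theorem then give (1). An element $w\in\hU$ acts on the Yetter--Drinfeld module $X\otimes Y$ as $\Delta_J(w)$, and $c=\sigma e^{t/2}$ acts as $\tau\cR$. So all the identities asserted in (2) hold on objects of $\cY$, and hence they hold in $\hU^{\hot r}$.

The statement that $J$ transports the constraints of $\cY^s$ to the usual ones, and $t$ to $\Omega$, also consists of identities in $\hU^{\hot2}$ and $\hU^{\hot3}$. It therefore holds for the braided category of all complete filtered modules over $(\hU,\Delta_J,\cR)$. Now (3) is Lemma \ref{commutative}.

Finally, the $\fd$-module $\cO$ is determined by $\fg$, because $\eps$ kills $\fg\cO$ and the map $a\mapsto\lambda_a|_{U(\fn)}$ is injective. So are its coradical filtration and the filtration of $\fd$. Thus the subbialgebra \eqref{hat} of $(\hU,\Delta_J)$ depends only on $\fg$, which proves (4).
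\end{proof}

\section{Applications to homogeneous spaces}\label{sec-app}

We now regard $H$ and $R$ as subalgebras of $\hU$. For $h\in H$, $\deg h$ means the degree in $\hU$. Thus $\deg h\le2m-1$ for $h\in H_{(m)}\cap H^+$.

We begin with the graded models. For a graded space $V$, let $V^\vee$ be the graded space with components $(V_{-m})^*$. Given a graded subalgebra $\bar\fh\subseteq\bar\fn$, let $\bar\fh^\perp$ be its annihilator in $\bar\fg$, and put
\[
\bar\fl=\bar\fh\oplus\bar\fh^\perp,\qquad P(\bar\fh)=\big(U(\bar\fn)/\bar\fh U(\bar\fn)\big)^\vee,\qquad Q(\bar\fh)=\big(U(\bar\fd)/\bar\fl U(\bar\fd)\big)^\vee .
\]
These are commutative algebras under convolution. The Lie algebras $\bar\fn$ and $\bar\fd$, respectively, act on them by the derivations $(Df)(w)=f(wD)$.

By the PBW theorem, the homogeneous elements of $Q(\bar\fh)$ are the homogeneous formal power series in $n$ variables: $x_1,\dots,x_{n-s}$ of positive degree and $y_1,\dots,y_s$ of negative degree, where $s=\dim\bar\fh$. Restriction to $U(\bar\fn)$ identifies $Q(\bar\fh)/(y_1,\dots,y_s)$ with $P(\bar\fh)=k[x_1,\dots,x_{n-s}]$. The $\bar\fn$-invariants of $P(\bar\fh)$ are the scalars, so every nonzero $\bar\fn$-stable subspace of $P(\bar\fh)$ contains $1$.

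By (H3), a homogeneous space $B$ has $\gr B=P(\bar\fh)$ for a unique $\bar\fh$, which we call its \emph{type}.

\begin{definition}
A \emph{Lagrangian algebra of type $\bar\fh$} is a complete filtered $\hU$-module $E$, with a product satisfying the conditions of Theorem \ref{double}~(3), such that $\gr E\cong Q(\bar\fh)$ as graded $\bar\fd$-module algebras. We write $xy$ for the commutative product and $x*y$ for the braided commutative one. Isomorphisms are required to preserve the filtration.
\end{definition}

The two products induce the same product on $\gr E$. We classify Lagrangian algebras twice, once with each product.

For a Lagrangian subalgebra $\fl\subseteq\fd$, let $E_\fl$ be the convolution algebra of bounded linear forms on $U(\fd)$ that vanish on $\fl U(\fd)$. The subalgebra $\gr\fl$ is Lagrangian in $\bar\fd$, and its part of negative degree is $\bar\fh=\gr(\fl\cap\fn)$. So $\gr\fl=\bar\fh\oplus\bar\fh^\perp$, and $\gr E_\fl=Q(\bar\fh)$ by the PBW theorem. The $\fd$-linear map $m\Omega$ vanishes after evaluation at $1$, because $\fl^\perp$ is isotropic. Hence it vanishes, and $E_\fl$ is a Lagrangian algebra of type $\gr(\fl\cap\fn)$.

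\begin{lemma}\label{classical}
Every Lagrangian algebra is isomorphic to some $E_\fl$, and $E_\fl\cong E_{\fl'}$ if and only if $\fl$ and $\fl'$ are conjugate under $N$.
\end{lemma}

\begin{proof}
Only the commutative product is used. Let $E$ have type $\bar\fh$. The variables $x_i,y_j$ form a regular sequence in $\gr E$ with quotient $k$. By Lemma \ref{regular}, $E$ has a filtered character $e$. For any such character, $\gr e$ is evaluation at $1$.

Put $\fl=\{D\in\fd\mid e\circ D=0\}$. This is a subalgebra with $\gr\fl\subseteq\bar\fl$, so $\dim\fl\le n$. The space $\fl^\perp\subseteq\fd\cong\fd^*$ consists of the forms $D\mapsto e(Df)$ with $f\in E$, and it is isotropic because $m\Omega=0$. Thus $\fl$ is Lagrangian and $\gr\fl=\bar\fl$. The map
\[
E\to E_\fl,\qquad f\mapsto\big(w\mapsto e(wf)\big),
\]
is a filtered homomorphism of module algebras that induces the identity of $Q(\bar\fh)$. So it is an isomorphism.

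Each $g\in N\subseteq\hU$ acts on $E$ as a filtered algebra automorphism. Replacing $e$ by $e\circ g$ replaces $\fl$ by $\Ad_g^{-1}\fl$. It remains to see that $N$ is transitive on the filtered characters. They all factor through $E/I$, where $I$ is the closed ideal generated by $E_{<0}$. The ideal $I$ is proper and $\fn$-stable, so $\gr(E/I)$ is a nonzero $\bar\fn$-equivariant quotient of $P(\bar\fh)$, and hence equals $P(\bar\fh)$. Thus $E/I$ is an affine domain with a locally nilpotent action of $\fn$ and no proper nonzero stable ideal. Its spectrum is a single orbit of the unipotent group with Lie algebra $\fn$. Torsors under unipotent groups over $k$ are trivial, so $N$ is transitive on its $k$-points.
\end{proof}

Now we use the product $*$. For a Lagrangian algebra $E$, let $K$ be the closure of the left ideal $E*E_{<0}$, and put $B(E)=E/K$. The following lemma is the key step.

\begin{lemma}\label{nonzero}
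If $E$ is a Lagrangian algebra of type $\bar\fh$, then $K$ is a two-sided ideal of $(E,*)$, and $B(E)$ is a homogeneous space of $H$ of type $\bar\fh$. Its quotient filtration places $B(E)_{(m)}$ in degree $2m$.
\end{lemma}

\begin{proof}
We first show that $K\neq E$. If $s=0$ then $E_{<0}=0$, so assume $s>0$. Lift $y_1,\dots,y_s$ to elements $f_1,\dots,f_s$ of $E$, and put $f=f_1\cdots f_s$. Using the commutative product, form the local cohomology module
\[
Z=E[f^{-1}]\Big/\sum_iE\big[(f/f_i)^{-1}\big]=\varinjlim_r\,E/(f_1^r,\dots,f_s^r).
\]
The class of $g$ in the $r$-th term corresponds to $g/f^r$. We filter that term by its quotient filtration shifted by $-(r-1)\deg f$. By Lemma \ref{regular}, its associated graded space is a shift of $Q(\bar\fh)/(y_1^r,\dots,y_s^r)$. The transition maps are filtered, and they induce multiplication by $y_1\cdots y_s$, which is injective. The monomial of lowest degree in the $r$-th term is $(y_1\cdots y_s)^{r-1}$, and after the shift it has degree zero. Hence $Z_{<0}=0$, and the class $\zeta$ of $1/f$ is a nonzero element of degree zero.

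The derivations in $\fd$ extend to the localizations by the quotient rule. They therefore act on $Z$, and each $D\in\fd$ raises degrees by at most $\deg D$. So $Z$ is a complete filtered $\hU$-module, and the action of $E$ on $Z$ is filtered and $\fd$-equivariant. For $g\in E$, the derivation
\[
\sum_i\big((u_ig)\,\xi_i+(\xi_ig)\,u_i\big)
\]
vanishes on $E$, since $m\Omega=0$. It therefore vanishes on $E[f^{-1}]$ and acts as zero on $Z$. This means that the square-zero extension $E\oplus Z$ is a commutative module algebra with $m\Omega=0$.

By Theorem \ref{double}~(3), $Z$ is a filtered unital module over $(E,*)$. Now $E_{<0}*\zeta\subseteq Z_{<0}=0$, and so $K*\zeta=0$. Since $1*\zeta=\zeta\ne0$, we conclude that $1\notin K$.

The algebra $R$ has degrees at most zero and $\Delta_J(R)\subseteq R\hot R$, so $K$ is $R$-stable. For $x\in K$ and $y\in E$, braided commutativity gives $x*y=\sum_\alpha(h_\alpha y)*(h^\alpha x)\in K$. Thus $K$ is a two-sided ideal. The ideal $\gr K$ is $\bar\fn$-stable and contains the $y_i$. It is proper, because $K$ is closed and proper. Hence $\gr B(E)=P(\bar\fh)$.

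In particular the degrees in $B(E)$ are nonnegative. So the filtered action of $R$ comes from a coaction of $H$, and $B(E)$ is a comodule algebra. Since $P(\bar\fh)$ is a graded subcomodule of $\gr H$, the coinvariants are the scalars and the filtration is as stated.
\end{proof}

Let $B$ be a homogeneous space and $X$ a complete filtered $\hU$-module. Following \cite{Da}, we call a filtered $R$-linear map $\varphi\colon X\to B$ \emph{central} if
\begin{equation}\label{central}
b\,\varphi(x)=\varphi(b_{-1}x)\,b_0\qquad(b\in B,\ x\in X).
\end{equation}

\begin{lemma}\label{centre}
Let $B$ be a homogeneous space of type $\bar\fh$. There is a universal central map $\pi\colon E(B)\to B$. The module $E(B)$ is a Lagrangian algebra of type $\bar\fh$ for which $\pi$ is a homomorphism with respect to $*$, and $\pi$ induces an isomorphism $B(E(B))\cong B$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $C$ be the space of bounded left $R$-linear maps $f\colon\hU\to B$. It is a complete filtered $\hU$-module under $(wf)(w')=f(w'w)$. Put $\pi(f)=f(1)$. Every filtered $R$-linear map $X\to B$ is the composite of $\pi$ with a unique filtered $\hU$-linear map $X\to C$. By Theorem \ref{double}~(1), restriction identifies $C$ with the filtered space of bounded linear maps $H\to B$. Let $E(B)$ be the closed subspace defined by
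\begin{equation}\label{equation}
b\,f(h)=f(b_{-1}h)\,b_0\qquad(b\in B,\ h\in H).
\end{equation}

The map $\gamma\colon B\otimes C\to B$ given by $\gamma(b\otimes f)=b\pi(f)-\pi(b_{-1}f)b_0$ is $R$-linear, by Theorem \ref{double}~(2). Hence $\gamma(b\otimes rf)=r_2\gamma(S^{-1}(r_1)b\otimes f)$ for $r\in R$. So the closed subspace $C'=\{f\mid\gamma(B\otimes f)=0\}$ is $R$-stable. Now $E(B)=\{f\mid Hf\subseteq C'\}$ and $\hU=R\hot H$. Therefore $E(B)$ is the largest $\hU$-submodule contained in $C'$. This is the universal property.

If $\varphi$ and $\psi$ are central, then so is $x\otimes y\mapsto\varphi(x)\psi(y)$, where $\hU$ acts through $\Delta_J$. So $E(B)$ has a unique $\Delta_J$-module algebra structure $*$ for which $\pi$ is a homomorphism. Taking $b=\pi(x)$ in \eqref{central} gives $\pi(x)\pi(y)=\sum_\alpha\pi(h_\alpha y)\pi(h^\alpha x)$. By universality, $*$ is braided commutative.

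\emph{The size of $E(B)$.} Put $q=n-s$. By (H3), there are $b_1,\dots,b_q\in B$ lifting variables of $\gr B$, and $z_1,\dots,z_n\in H^+$ as in Theorem \ref{double}~(1), such that $b_i\in B_{(\nu_i)}$ and
\[
\rho(b_i)=z_i\otimes1+1\otimes b_i+\sum h'\otimes b'\qquad(1\le i\le q).
\]
In each term of the sum, $h'\in H_{(l)}\cap H^+$ and $b'\in B_{(\nu_i-l)}$ for some $0<l<\nu_i$. The leading terms of $z_1,\dots,z_q$ in $\hU$ form a basis of $\bar\fh^\perp$. Let $W\subseteq H$ be the span of the ordered monomials in $z_{q+1},\dots,z_n$.

Make $H\otimes B$ a $B$-bimodule, with left action through $\rho$ and right action on the second factor. Equation \eqref{equation} says that $h\otimes b\mapsto f(h)b$ is a bimodule map. For the coradical filtrations, the leading terms of
\[
\rho(b_i),\quad 1\otimes b_i\quad(i\le q),\qquad z_i\otimes1\quad(i>q)
\]
form a system of variables of $\gr H\otimes\gr B$. So $H\otimes B$ is the free bimodule on $W\otimes1$. Consequently, every linear map $W\to B$ extends uniquely to a solution $f\colon H\to B$ of \eqref{equation}.

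We claim that if $\deg f(h)\le\deg h+m$ for all $h\in W$, then the same holds for all $h\in H$. We use induction along the coradical filtration of $H$. By Theorem \ref{double}~(1), it suffices to treat an ordered monomial $z_ih$ with $i\le q$. Equation \eqref{equation} gives
\begin{equation}\label{recursion}
f(z_ih)=[b_i,f(h)]-\sum f(h'h)\,b' .
\end{equation}
Since $\gr B$ is commutative and lives in even degrees, the commutator has degree at most $2\nu_i-2+\deg h+m$. Each of the other terms has degree at most $(2l-1)+\deg h+m+2(\nu_i-l)$. Both bounds are at most $\deg(z_ih)+m$, which proves the claim. Restriction is therefore a filtered isomorphism from $E(B)$ onto the space of bounded maps $W\to B$.

\emph{The type of $E(B)$.} Let $\bar e\colon\gr B\to k$ be the augmentation. The map $f\mapsto\bar e\circ\gr f$ identifies $\gr C$ with $(U(\bar\fd)/\bar\fh U(\bar\fd))^\vee$. Its restriction to $\gr E(B)$ is a homomorphism of $\bar\fd$-module algebras, since $\bar e\circ\gr\pi$ is a character and $\Delta_J\equiv\Delta_0$.

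Take $h=1$ in \eqref{recursion} and pass to leading terms. The commutator does not contribute, and $\bar e$ kills the leading terms of the remaining summands. So $\bar e\circ\gr f$ vanishes on $\bar\fh^\perp$. Applying this to every $wf$, we get $\gr E(B)\subseteq Q(\bar\fh)$.

On the other hand, $U(\bar\fd)=\bar\fl U(\bar\fd)+U(\bar\fn)\gr W$. So an element of $Q(\bar\fh)\subseteq\gr C$ is determined by the graded map $\gr W\to\gr B$ that it induces. We have shown that every such graded map comes from $\gr E(B)$. Hence $\gr E(B)=Q(\bar\fh)$.

Finally, $\pi$ kills the elements of negative degree, so it factors through $B(E(B))$. By Lemma \ref{nonzero}, the induced map on associated graded algebras is the identity of $P(\bar\fh)$.
\end{proof}

\begin{theorem}\label{classification}
For a Lagrangian subalgebra $\fl\subseteq\fd$, put $B_\fl=B(E_\fl)$. Then
\begin{enumerate}
\item every homogeneous space of $H$ is isomorphic to some $B_\fl$;
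\item $B_\fl\cong B_{\fl'}$ as comodule algebras if and only if $\fl$ and $\fl'$ are conjugate under $N$;
\item $\gkdim B_\fl=n-\dim(\fl\cap\fn)$;
\item $B_\fl$ is a Galois object if and only if $\fl\cap\fn=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be a Lagrangian algebra of type $\bar\fh$. By braided commutativity, the quotient map $E\to B(E)$ is central. It therefore lifts to a filtered homomorphism of module algebras $E\to E(B(E))$. By Lemmas \ref{nonzero} and \ref{centre}, the associated graded map is a $\bar\fd$-linear endomorphism of $Q(\bar\fh)$. It commutes with evaluation at $1$, so it is the identity. Thus $E\cong E(B(E))$.

Together with Lemma \ref{centre}, this shows that $E\mapsto B(E)$ and $B\mapsto E(B)$ are mutually inverse on isomorphism classes. Now (1) and (2) follow from Lemma \ref{classical}. The algebra $\gr B_\fl$ is a polynomial algebra in $n-\dim(\fl\cap\fn)$ variables. This gives (3), and by (H4) it gives (4).
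\end{proof}

In the two classical cases the answer can be written in terms of Lie algebra cocycles.

\begin{corollary}
\begin{enumerate}
\item Let $\fg$ be a finite-dimensional Lie algebra. The homogeneous spaces of $U(\fg)$ are classified by the pairs consisting of a subalgebra $\fm\subseteq\fg$ and a class in $H^2(\fm,k)$. The Galois objects are those with $\fm=\fg$.
\item Let $H$ be the coordinate ring of a unipotent group with Lie algebra $\fn$. Its homogeneous spaces are classified by the conjugacy classes of pairs consisting of a subalgebra $\fm\subseteq\fn$ and a $2$-cocycle $\omega$ on $\fm$. The Galois objects are those with $\omega$ nondegenerate.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $\cO$ is generated by the primitive elements, so $\delta=0$. For primitive $a,b$ one has $t(a\otimes b)=1\otimes[a,b]-[a,b]\otimes1$, so the bracket is the given one. In (2), $c=\tau$ on the tensor powers of $O$, so $\cO=H$ and $\fg$ is abelian.

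In both cases $\fd=\mathfrak a\ltimes\mathfrak a^*$, where $\mathfrak a=\fg$ in (1) and $\mathfrak a=\fn$ in (2). Its Lagrangian subalgebras are the spaces $\{x+\lambda\mid x\in\fm,\ \lambda|_\fm=\omega(x,-)\}$, with $\fm\subseteq\mathfrak a$ a subalgebra and $\omega$ a $2$-cocycle on $\fm$. In (1) the group $N$ changes $\omega$ by coboundaries, and in (2) it acts by conjugation.
\end{proof}

We turn to cocycle deformations. By \cite{Sch}, each Galois object $B$ of $H$ determines a Hopf algebra $H^B$ and a tensor equivalence from $H^B$-comodules to $H$-comodules that sends the comodule algebra $H^B$ to $B$. Every $k$-linear tensor equivalence between categories of comodules arises in this way. The $2$-cocycle deformations of $H$ are the $H^B$ with $B$ cleft, and in our situation every $B$ is cleft by the proof of (H4). A cocycle deformation does not change the coalgebra or the products of subcoalgebras, so $H^B$ is again connected of GK dimension $n$.

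\begin{lemma}\label{deformation}
If $\fl\cap\fn=0$, then the Lie bialgebra of $H^{B_\fl}$ is $\fl$, with the cobracket dual to the bracket of $\fn$.
\end{lemma}

\begin{proof}
Here $E_\fl$ has no elements of negative degree, so $B=B_\fl=(E_\fl,*)$ is a braided commutative algebra in $\cY$. A Galois object has only one action with this property. Indeed, $aba'=(a_{-1}\cdot b)a_0a'$ for all $a,b,a'\in B$, and the elements $a_{-1}\otimes a_0a'$ span $H\otimes B$.

The category $\cY$ is the Drinfeld centre of the category of comodules. So the tensor equivalence attached to $B$ induces a braided equivalence of the categories of Yetter--Drinfeld modules. It preserves $\Gamma$, $t$ and the symmetric structure, and it sends the algebra $O$ of $H^B$ to $B$. The Lie bialgebra of $H^B$ is therefore obtained by carrying out Lemmas \ref{fiber} and \ref{Lie} with $B$ in place of $O$.

We may do this after transport by $J$, that is, with $\fd$-modules and their usual tensor product. Restriction to $U(\fn)$ identifies $E_\fl$ with $\cO$ as an $\cO$-comodule algebra, and evaluation at $1$ with $\eps$. Then $\eps\otimes\id$ is a monoidal isomorphism $\Gamma(E_\fl\otimes X)\cong X$. The formula for $\beta$ in the proof of Lemma \ref{fiber} now holds exactly, with $S^\flat$ and $\rho^\flat$ in place of $S$ and $\rho$. So we recover the Hopf algebra $\cO$ and its coactions, and the Lie coalgebra is still $\fn^*$.

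For $a\in E_\fl$, the operator $(\eps\otimes\id)\Omega(a\otimes-)$ is the element of $\fd\cong\fd^*$ given by $a|_\fd$. This element lies in $\fl^\perp=\fl$, and it projects to $p(a)\in\fg$. Since $\fd$ acts faithfully on the objects of $\cY$, the first equation of \eqref{relations} shows that the new bracket is that of $\fl$.
\end{proof}

\begin{theorem}\label{Morita}
Let $H$ and $H'$ be connected Hopf algebras of finite GK dimension, with doubles $\fd=\fg\oplus\fn$ and $\fd'=\fg'\oplus\fn'$. The following are equivalent:
\begin{enumerate}
\item $H$ and $H'$ have equivalent tensor categories of comodules;
\item $H'$ is a $2$-cocycle deformation of $H$;
\item there is an isometric isomorphism of Lie algebras $\fd'\to\fd$ that carries $\fn'$ onto $\fn$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (1) and (2) says that $H'\cong H^B$ for some Galois object $B$. By Theorem \ref{classification}, Lemma \ref{deformation} and Theorem \ref{double}~(4), this holds if and only if $\fg'$ is isomorphic, as a Lie bialgebra, to a Lagrangian subalgebra $\fl\subseteq\fd$ complementary to $\fn$. The double of such an $\fl$ is $\fl\oplus\fn=\fd$, so this condition implies (3). Conversely, given (3), take for $\fl$ the image of $\fg'$.
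\end{proof}

\end{document}
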